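\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sk}{\mathbf{k}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Fixed curves of adjoint linear systems in char. $p>0$]{Fixed curves of adjoint linear systems on surfaces in positive characteristic}
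\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in positive characteristic Fujita's freeness conjecture fails already in codimension one. Over every algebraically closed field of characteristic $p>0$, and for every positive integer $m$, we construct a smooth projective surface $S$ and an ample Cartier divisor $A$ such that $|K_S+mA|$ has a fixed curve. For $m\ge 3$ the base locus of such a system on a surface cannot have larger dimension.
\end{abstract}
\maketitle

\section{Introduction}
Fujita \cite{Fu87} predicted that the positivity needed to make an adjoint linear system free, or very ample, depends only on the dimension.

\begin{conj}[Fujita]\label{conj}
If $A$ is an ample Cartier divisor on a smooth complex projective variety $X$ of dimension $n$, then $|K_X+mA|$ is free for $m\ge n+1$ and very ample for $m\ge n+2$.
\end{conj}

For surfaces this is a theorem of Reider \cite{Re88}. In arbitrary dimension, Angehrn and Siu \cite{AS95} proved freeness with a quadratic bound. Recent preprints announce a linear bound \cite{Han26} and the full freeness statement \cite{OAI26}.

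In characteristic $p>0$, the analogous statement holds for surfaces that are not of general type, by Shepherd-Barron \cite{SB91} and Chen \cite{Ch21}. On the remaining surfaces there are effective results if $K_X$ is replaced by $2K_X$ \cite{DCF15}, or if the bound may depend on invariants of the surface (see \cite{En21,YZ26}). Gu, Zhang and Zhang \cite[Theorem~1.2]{GZZ} proved that no uniform bound exists: for all $p$ and $m$, some generalized Raynaud surface $S$ carries an ample divisor $A$ such that $|K_S+mA|$ has a base point. A shorter proof was later given by Y.~Zhang \cite{Zh22}.

Both proofs exhibit a point on the curve of cusps of a fibration, and this point moves when $A$ is changed. They leave open whether the base locus is at least finite when $m$ is large. We show that it need not be.

\begin{thm}\label{thm-main}
Let $\sk$ be an algebraically closed field of characteristic $p>0$ and let $m$ be a positive integer. There are a smooth projective surface $S$ over $\sk$, an ample Cartier divisor $A$ and a smooth irreducible curve $\Gamma\subset S$ such that $|K_S+mA|$ is nonempty and every member of it contains $\Gamma$.
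\end{thm}

This is optimal as regards the dimension of the base locus, since on a surface $|K_S+mA|$ is never empty for $m\ge3$ (see \S\ref{sec:conclusion}). By taking products, the result of \cite{GZZ} gives a subvariety of codimension two in the base locus. We now obtain a divisor.

\begin{cor}\label{cor-main}
For all $n\ge2$ and $m\ge1$ there are a smooth projective $n$-fold $X$ over $\sk$ and an ample Cartier divisor $A$ such that $|K_X+mA|$ is nonempty and has a fixed divisor.
\end{cor}

The question in \cite[\S1]{GZZ} of a uniform bound for the \emph{birationality} of $|K_X+mA|$ is not settled by these results.

As in the work of Raynaud \cite{Ra78}, Mukai \cite{Mu13} and Gu--Zhang--Zhang, our surface covers a ruled surface over a curve $C$ with a Tango structure, and $\Gamma$ is purely inseparable over $C$. The use of Tango structures attached to a high power of $p$ comes from \cite{GZZ}. There are two new ingredients.

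First, we take $C$ to be \emph{ordinary}. A line bundle then has many descents along Frobenius. A polynomial argument selects one for which the relevant first cohomology group of $\Gamma$ is spanned by classes from $C$ and by multiples of a single class $\xi$ killed by Frobenius. This step is in the spirit of Raynaud's theorem on locally exact differentials \cite{Ra82}, and uses the elementary principle behind the Combinatorial Nullstellensatz \cite{Al99}.

Second, in place of a cyclic cover we use a tower of covers, prescribed to high order along $\Gamma$ and general elsewhere, on top of which $\xi$ extends. The individual covers adapt the slicing method of Kresch and Vistoli \cite{KV04} and the spectral construction of \cite{BNR89}.

\section{The base curve}\label{sec:curve}
We fix $\sk$ and $m$. Choose a power $\mu>m$ of $p$ and put
\[
\nu=p^2\mu^2,\qquad d=\mu\nu,\qquad q=pd^2\mu^2 .
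\]
Fix also a multiple $\delta$ of $\nu$ with $\delta\ge (m+1)(q^2+q+1)$. A line bundle and its pull-backs are denoted by the same letter.

\subsection{Outline of the construction}
We shall construct a surface $f\colon S\to C$, a smooth curve $\Gamma\subset S$ that is purely inseparable of degree $q$ over $C$, an ample divisor $A$, and a line bundle $\cM$ on $C$, with the following properties:
\begin{enumerate}[(a)]
\item there is a map $f^*\cM^{-1}\to\cO_S(\Gamma-mA)$ which is an isomorphism near $\Gamma$;
\item the restriction $H^1(S,\cM^{-1})\to H^1(\Gamma,\cM^{-1})$ is surjective.
\end{enumerate}
By Serre duality, these force $\Gamma$ to be fixed in $|K_S+mA|$. In this section we choose $C$ and $\cM$ and describe generators of $H^1(\Gamma,\cM^{-1})$. The surface is built in \S\ref{sec:surface}, and (a) and (b) are verified in \S\ref{sec:adjoint}.

\subsection{An ordinary curve with a Tango structure}
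Recall that a smooth projective curve is \emph{ordinary} if Frobenius is bijective on $H^1(\cO)$. Equivalently, its regular $1$-forms have a basis consisting of logarithmic forms $\mathrm{d}h/h$ \cite{Se58}.

\begin{lem}\label{lem:curve}
For every $n\ge3$ there is an ordinary curve $C$ of genus $g=nq+1$ which is a cover of degree $q+1$ of an elliptic curve and carries the following data: a line bundle $\cL$ of degree $2n$, an affine covering $C=U_1\cup U_2$, and sections $t_i\in H^0(U_i,\cL^{-q})$ and $\beta\in H^0(U_1\cap U_2,\cL^{-1})$ such that
\[
t_1=t_2+\beta^q
\]
and $\mathrm{d}t_i$, computed in local trivializations of $\cL$, vanishes nowhere.
\end{lem}

\begin{proof}
Let $E$ be an ordinary elliptic curve. For sections $f_1,f_2$ of a fixed line bundle of degree $n$ on $E$, consider the curve
\[
f_1w_0^{q+1}=f_2w_1^{q+1}\quad\text{in } E\times\PP^1 .
\]
If $f_1=f_2$ has simple zeros, this is a connected nodal curve whose components are copies of $E$ and of $\PP^1$. Its $H^1(\cO)$ is an extension of the $H^1(\cO)$ of its normalization by the first cohomology of its dual graph, so Frobenius is bijective on it. Bijectivity is an open condition in the family. Hence general $f_1,f_2$ give a smooth ordinary curve $C$. It is a cyclic cover of $E$ of degree $q+1$, totally ramified at $2n$ points and \'etale elsewhere. Thus $2g-2=2nq$.

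Take a divisor $T$ on $E$ whose class has order exactly $q$, and a function $t$ with $\dv t=qT$. Since $t$ is not a $p$-th power, the regular form $\mathrm{d}t/t$ is nonzero, so it has no zeros. We claim that near each point of $C$ one can write
\[
t=\alpha^qz+\gamma^q,
\]
with $\alpha,\gamma$ rational, $z$ regular and $\mathrm{d}z$ nonvanishing. On $E$ we have locally $t=\alpha^qu$, where $u$ is a unit and $\mathrm{d}u$ does not vanish. This proves the claim where $C\to E$ is \'etale. At a ramification point $P$ we have $u=u(P)+w^qz$ with $w$ and $z$ both uniformizers on $C$, and the claim follows again.

Consequently $\dv(\mathrm{d}t)=qD_0$ on $C$, where $D_0$ has the local equations $\alpha$. Put $\cL=\cO_C(D_0)$. The differences of the local functions $\gamma$ form a cocycle in $\cL^{-1}$. Choose any covering by two affine open sets $U_i$. The cocycle is a coboundary on $U_i$, so there is a rational function $\gamma_i$ with $t_i:=t-\gamma_i^q\in H^0(U_i,\cL^{-q})$. Set $\beta=\gamma_2-\gamma_1$.
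\end{proof}

For a power $r$ of $p$, let $C_r$ be the smooth projective curve with function field $\sk(C)^{1/r}$. It is ordinary of genus $g$, and the pull-back $\Pic^j(C)\to\Pic^{rj}(C_r)$ is finite and surjective. We put $C'=C_{q/p}$. The preimages of $U_1$, $U_2$ and $U_{12}=U_1\cap U_2$ in a scheme over $C$ keep their names.

On $C_q$ the sections $\tau_i=t_i^{1/q}$ of $\cL^{-1}$ satisfy
\begin{equation}\label{eq:tau}
\tau_1=\tau_2+\beta .
\end{equation}
The forms $\mathrm{d}\tau_i$ give $\omega_{C_q}\simeq\cL$. For $r\mid q$, the section $\tau_i^{q/r}$ is defined on $C_r$, where its differential vanishes nowhere. By the Jacobian criterion, if $re\mid q$, then over $U_i$ the cover $C_{re}\to C_r$ is given by the equation
\begin{equation}\label{eq:frob}
x^e=\tau_i^{q/r}.
\end{equation}
We denote by $\cE\subseteq\cO_{C_q}$ the rank two subbundle over $C'$ which equals $\cO_{C'}\oplus\cL\tau_i$ on $U_i$.

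\subsection{Descent along Frobenius}
A \emph{descent} of a line bundle $M$ on $C_r$, $r\ge p$, is a line bundle on $C_{r/p}$ whose pull-back is isomorphic to $M$.

\begin{lem}\label{lem:descent}
Let $M$ be a line bundle on $C_r$ whose degree is a positive multiple of $p$.
\begin{enumerate}[\rm(1)]
\item If $W\subseteq H^1(C_r,M^{-1})$ is a subspace of codimension at most $g$, then for some descent $M'$ the map
\[
H^1(C_{r/p},M'^{-1})\to H^1(C_r,M^{-1})/W
\]
is surjective.
\item If $r=q$ and $(p-1)\deg M\le g$, then for some descent $M'$ the map
\[
H^1(C',\cE\otimes M'^{-1})\to H^1(C_q,M^{-1})
\]
is surjective.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a rational function $\tau$ on $C_r$ with $\mathrm{d}\tau\neq0$ and put $\partial=\mathrm{d}/\mathrm{d}\tau$. In case (2) we take $\tau=\tau_2$, using a rational trivialization of $\cL$ on $C$.

A rational section of $M$ whose divisor is divisible by $p$ determines a descent, of which it is a rational section. Such a section $\epsilon$ exists, because pull-back is surjective on Picard varieties. Let $\mathrm{d}h_i/h_i$, $1\le i\le g$, be a basis of $H^0(\omega_{C_r})$. Each $\dv h_i$ is divisible by $p$. So for $a\in\{0,\dots,p-1\}^g=\mathbb{F}_p^g$ and $h^a=\prod h_i^{a_i}$, the section $\epsilon/h^a$ determines a descent $M'_a$. Let $\mathrm{Tr}_a$ be the associated trace map from $\omega_{C_r}\otimes M$ to $\omega_{C_{r/p}}\otimes M'_a$, which is a twist of the Cartier operator.

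Write $s\in H^0(\omega_{C_r}\otimes M)$ as $\varphi\,\epsilon\,\mathrm{d}\tau$, and expand $\varphi h^a=\sum_{i<p}c_i\tau^i$ with $c_i\in\sk(C_{r/p})$. Then $\mathrm{Tr}_a(s)=0$ means $c_{p-1}=0$, and $\mathrm{Tr}_a(\tau s)=0$ means $c_{p-2}=0$. Put $\lambda_a=\sum a_i\,\partial h_i/h_i$, so that $\partial^j(\varphi h^a)=h^a(\partial+\lambda_a)^j\varphi$. By Serre duality, we must find $a\in\mathbb{F}_p^g$ such that $(\partial+\lambda_a)^j$ is injective on a space $V$ of functions $\varphi$, where:
\begin{itemize}
\item in case (1), $j=p-1$ and $V$ is the annihilator of $W$;
\item in case (2), $j=p-2$ and $V=H^0(\omega_{C_q}\otimes M)$.
\end{itemize}

Let $\varphi_1,\dots,\varphi_\rho$ be a basis of $V$, and let $x_1,\dots,x_\rho$ be general points of $C_r$. Then $\det(\varphi_k(x_i))\ne0$, and any $\min(g,\rho)$ of the linear forms $\ell_i(a)=\lambda_a(x_i)$ are independent. The polynomial
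\[
P(a)=\det\Bigl(\bigl((\partial+\lambda_a)^j\varphi_k\bigr)(x_i)\Bigr)\in\sk[a_1,\dots,a_g]
\]
has degree $j\rho$, and its leading form is a nonzero multiple of $\prod_i\ell_i^j$. If $P$ vanishes on $\mathbb{F}_p^g$, then reduction modulo the polynomials $a_i^p-a_i$ shows that this leading form lies in $I=(a_1^p,\dots,a_g^p)$. It therefore suffices to prove that $\prod_i\ell_i^j\notin I$. The ideal $I$ is invariant under linear changes of coordinates. In case (1) the $\ell_i$ are independent, so we are done.

In case (2) we have $\rho=g+e$ with $e=\deg M-1$. Use $\ell_1,\dots,\ell_g$ as coordinates and write $\ell_{g+k}=\sum_ic_{ki}\ell_i$ for $1\le k\le e$. It is enough to find a squarefree monomial $\prod_{i\in J}\ell_i$, with $|J|=e(p-2)$, that occurs in $\prod_k\ell_{g+k}^{p-2}$. Introduce the linear forms $\ell_i^*=\sum_kc_{ki}u_k$ in new variables $u_1,\dots,u_e$. The coefficient in question is $((p-2)!)^e$ times the coefficient of $\prod_ku_k^{p-2}$ in $\prod_{i\in J}\ell_i^*$.

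Any $e$ of the $g$ forms $\ell_i^*$ are independent, since any $g$ of the $\ell_i$ are. By induction on $b$, the products of $b$ forms $\ell_i^*$ with distinct indices span all forms of degree $b$, provided $g-b+1\ge e$. Indeed, the forms not used in a product of length $b-1$ still span the linear forms. Our hypothesis allows $b=e(p-2)$, so a suitable $J$ exists.
\end{proof}

\begin{lem}\label{lem:codim}
Let $\cG$ be a vector bundle on $C$ and put
\[
Z_j=\{P\in\Pic^j(C): H^1(C,\cG\otimes P)\neq0\}.
\]
If $Z_j\ne\Pic^j(C)$, then for every $c\ge 0$ the set $Z_{j+c}$ is empty or has codimension greater than $c$.
\end{lem}

\begin{proof}
Let $Z$ be an irreducible component of $Z_{j+1}$. The irreducible set $Z-C$ lies in $Z_j$. If it had the same dimension as $Z$, all translates $Z-x$, $x\in C$, would coincide. Then $Z$ would be invariant under $\Pic^0(C)$, which is impossible. So $\dim Z<\dim Z_j$, and we conclude by induction.
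\end{proof}

\subsection{The line bundle $\cM$ and the class $\xi$}
\begin{prop}\label{prop:data}
Let $n$ be sufficiently large. There are line bundles $\cM,\cK$ on $C$, with $\deg\cM=m+1$ and with $\cD:=\cM\otimes\cK$ of degree $\delta$, and a class $\xi\in H^1(C_q,\cD^{-1})$, such that:
\begin{enumerate}[\rm(i)]
\item $H^1(C_q,\cM^{-1})$ is spanned by the image of $H^1(C,\cM^{-1})$ and by $H^0(C,\cK)\cdot\xi$;
\item $\xi^p=0$ in $H^1(C_q,\cD^{-p})$, and $H^1(C_q,\cL^{j-p}\otimes\cD^{-j})=0$ for all $j>p$;
\item $\xi$ is represented on $U_{12}$ by a cocycle $\zeta_0+\zeta_1\tau_2$, where $\zeta_0$ is a section of $\cD^{-1}$ defined on $C'$ and $\zeta_1$ is a section of $\cL\otimes\cD^{-1}$ defined on $C$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $b=q\delta$ and $c=(p-1)b+1$. These numbers do not depend on $n$.

Let $\cB$ be the vector bundle of locally exact forms on $C_q$. For a line bundle $D$ of positive degree, the kernel of Frobenius on $H^1(C_q,D^{-1})$ is $H^0(C_q,\cB\otimes D^{-1})$, as one sees from the sequence $0\to\cO\to F_*\cO\to\cB\to0$ (cf.\ \cite{Ta72}). Let $\Theta\subseteq\Pic^b(C_q)$ be the locus where this kernel is nonzero.

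The divisor of $\mathrm{d}(t^{1/q})$, with $t$ as in the proof of Lemma~\ref{lem:curve}, is divisible by $p$. Hence $\cB$ contains a line bundle of degree $(2g-2)/p\ge b$, and $\Theta\neq\emptyset$. Moreover, $\Theta$ is the locus where $H^1(C_q,D^{-1})\to H^1(C_{pq},D^{-1})$ is not injective. These maps form a morphism of vector bundles of ranks $g-1+b$ and $g-1+pb$ on $\Pic^b(C_q)$. Therefore
\[
\dim\Theta\ge g-c .
\]

Regard $\cG_1=\cO_{C_q}/\cE$ and $\cG_2=\cO_{C'}/\cO_C$ as vector bundles on $C$. Apply Lemma~\ref{lem:descent}(2) in degree $q(\delta+c)$ and descend the resulting bundle further to $C$. This shows that $H^1(\cG_1\otimes P)=0$ for some $P$ of degree $-\delta-c$. Also $H^1(\cG_2)=0$, since $C$ is ordinary. As $2n-\delta\ge c$, Lemma~\ref{lem:codim} shows that
\begin{equation}\label{eq:generic}
H^1(C,\cG_1\otimes\cD^{-1})=H^1(C,\cG_2\otimes\cL\otimes\cD^{-1})=0
\end{equation}
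for all $\cD\in\Pic^\delta(C)$ outside a closed set of dimension less than $g-c$. The bundles $D\in\Pic^b(C_q)$ with $H^0(D^{p+1})\ne0$ form a set of dimension at most $(p+1)b<g-c$. We can therefore choose $D\in\Theta$ such that $H^0(D^{p+1})=0$ and such that \eqref{eq:generic} holds for \emph{every} $\cD$ on $C$ that pulls back to $D$. Let $\xi\in H^1(C_q,D^{-1})$ be a nonzero class killed by Frobenius.

Pull back a line bundle of degree $q(m+1)$ from $E$ and twist it by a suitable effective divisor. By the choice of $\delta$, this gives a line bundle $\cK$ on $C$ with
\[
\deg\cK=\delta-m-1,\qquad h^0(C,\cK)\ge q(m+1).
\]
The bundle $M=D\otimes\cK^{-1}$ on $C_q$ has degree $q(m+1)$. Viewing $\xi$ as a nonzero section of $\cB\otimes D^{-1}$, we see that multiplication by $\xi$ embeds $H^0(C,\cK)$ in $H^1(C_q,M^{-1})$. Its image $W$ has codimension at most $g-1$.

Apply Lemma~\ref{lem:descent}(1), replace $W$ by its preimage, which has the same codimension, and repeat. We arrive at a line bundle $\cM$ on $C$ that pulls back to $M$ and satisfies (i). The bundle $\cD=\cM\otimes\cK$ pulls back to $D$.

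For $j>p$, the group in (ii) is dual to $H^0(C_q,D^j\otimes\omega_{C_q}^{p+1-j})$. This vanishes for $j=p+1$ by the choice of $D$. It vanishes for $j\ge p+2$ by degree, since $(p+2)b<2g-2$.

By the first vanishing in \eqref{eq:generic}, $\xi$ is represented by $\zeta_0'+\zeta_1'\tau_2$ with both coefficients defined on $C'$. By the second, $\zeta_1'=\zeta_1+\gamma_1-\gamma_2$, where $\zeta_1$ is defined on $C$ and $\gamma_i$ is regular on $U_i\subset C'$. Subtracting the coboundary $\gamma_1\tau_1-\gamma_2\tau_2$ and using \eqref{eq:tau} gives (iii), with $\zeta_0=\zeta_0'-\gamma_1\beta$.
\end{proof}

\section{A tower of covers of a ruled surface}\label{sec:surface}
Fix a multiple $n>\delta$ of $\nu$ for which Proposition~\ref{prop:data} holds, together with the data it provides. Put $l=2n-\delta$, so that $\nu\mid l$ and $l>n$. Since $\Pic^0(C)$ is divisible, we can choose a line bundle $\cN$ of degree one and an isomorphism
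\begin{equation}\label{eq:N}
\cN^l\simeq\cL\otimes\cD^{-1}.
\end{equation}
Finally, fix an integer $N>\max(4g,l)$.

\subsection{The ruled surface and two extension lemmas}
Let $X_0=\PP(\cO_C\oplus\cN^\nu)$. It has disjoint sections $\Sigma_0$ and $\Sigma$ with
\begin{equation}\label{eq:sections}
\cO_{X_0}(\Sigma)\simeq\cN^\nu(\Sigma_0),
\end{equation}
and $X_0\setminus\Sigma$ is the total space of $\cN^{-\nu}$, with zero section $\Sigma_0$.

All surfaces $X$ below are smooth, projective, connected and finite over $X_0$. On each of them, $\Sigma$ denotes the pull-back of $\Sigma$, and $\Gamma$ denotes the reduced preimage of $\Sigma_0$. For an ample line bundle $\cH$ on $C$, we say that $X$ has \emph{type} $(r,\cH)$ if it comes with an isomorphism over $C$
\[
N\Gamma\simeq\Spec_{C_r}\bigl(\cO\oplus\cH y\oplus\dots\oplus\cH^{N-1}y^{N-1}\bigr),\qquad y^N=0.
\]
Here $y$ is a variable with values in $\cH^{-1}$. We shall construct covers
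\[
S\xrightarrow{\ p\ }X_3\xrightarrow{\ \mu^2\ }X_2\xrightarrow{\ \nu\ }X_1\xrightarrow{\ d^2\ }X_0
\]
of the indicated degrees, where $X_0,X_1,X_2,X_3$ have the types $(1,\cN^\nu)$, $(d^2,\cN^\nu)$, $(d^2,\cN)$ and $(q/p,\cN)$.

We use Bertini's theorem in the following form, valid in any characteristic. Suppose that a finite-dimensional affine space of sections of a vector bundle on a smooth variety $V$ realizes every $1$-jet at every point. Then a general member has a smooth zero scheme of the expected dimension. Indeed, failure at a given point has codimension greater than $\dim V$.

\begin{lem}\label{lem:approx}
Let $X$ have type $(r,\cH)$. Let $B$ be an effective divisor that is disjoint from $\Gamma$ and numerically equivalent to a positive rational multiple of $\Sigma$. Let $\cG$ be a vector bundle and $j$ an integer such that $H^1(\Gamma,\cG|_\Gamma\otimes\cH^i)=0$ for all $i\ge j$. Then for $a\gg0$ and all $x\in X\setminus\Gamma$,
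\[
H^1(X,\cG(aB-j\Gamma))=H^1(X,\mathfrak m_x^2\,\cG(aB-j\Gamma))=0 .
\]
\end{lem}

\begin{proof}
By \eqref{eq:sections}, $\Sigma$ is semiample, and $\Gamma$ is the only curve on which it has degree zero. Let $c\colon X\to\bar X$ be the resulting contraction of $\Gamma$ to a normal projective surface. Then $B=c^*\bar B$ for an ample Cartier divisor $\bar B$. The theorem on formal functions gives $R^1c_*(\cG(-j\Gamma))=0$, so the first group vanishes by Serre's theorem.

For $a\gg0$, the sheaf $c_*(\cG(-j\Gamma))\otimes\cO(a\bar B)$ is the tensor product of a globally generated sheaf and a very ample line bundle. Its sections therefore realize all $1$-jets on $X\setminus\Gamma$. Together with the first vanishing, this gives the second.
\end{proof}

The hypothesis holds if $j\ge4g$ and $\cG$ is a line bundle of degree at least $2-2g$ on $\Gamma$. The two vanishings pass to extensions of bundles, and the second implies that global sections realize all $1$-jets outside $\Gamma$.

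\begin{lem}\label{lem:extend}
Let $X$ have type $(r,\cH)$ and put $Z=N\Gamma$.
\begin{enumerate}[\rm(1)]
\item For a vector bundle $\cG$ on $X$ and $a\gg0$, the restriction $H^1(X,\cG(a\Sigma))\to H^1(Z,\cG)$ is surjective.
\item A vector bundle on $Z$ extends to $X$ if its determinant does.
\end{enumerate}
\end{lem}

\begin{proof}
The group $H^2(X,\cG(a\Sigma-Z))$ is dual to $H^0(X,\cG^\vee\otimes\omega_X(Z-a\Sigma))$, which is zero for $a\gg0$. This proves (1).

For (2), use induction on the rank. If the rank is at least two, a general section of a sufficiently ample twist vanishes nowhere, because $\dim Z=1$. The bundle thus has a line subbundle that extends to $X$. The quotient extends by induction. Twisting the line bundle by $\cO(a\Sigma)$ does not change it on $Z$, and after this twist the extension class lifts by (1).
\end{proof}

\subsection{Dividing a curve by a power of $p$}
The following is a variant of the construction in \cite{KV04}, with prescribed behaviour along $\Gamma$.

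\begin{prop}\label{prop:root}
Let $X$ have type $(r,\cH)$, and let $e>1$ be a power of $p$ with $re^2\mid q$. Let $B$ be a smooth curve as in Lemma~\ref{lem:approx}. Then there is a finite cover $\psi\colon X'\to X$ of degree $e^2$ such that $X'$ has type $(re^2,\cH)$,
\[
\psi^{-1}(N\Gamma)=N\Gamma\times_{C_r}C_{re^2},
\]
and $\psi^*B=eB'$ for an effective Cartier divisor $B'$.
\end{prop}

\begin{proof}
Put $j=q/(re^2)$ and take a large integer $a\equiv1\pmod e$. Over $U_i$, introduce variables $u_i,x_i$ with values in $\cL^{-je},\cL^{-j}$, glued by
\[
u_1=u_2+\beta^{je},\qquad x_1=x_2+\beta^j .
\]
The $\cO_X$-algebras
\[
\bigoplus_{b,c\ge0}\cL^{j(eb+c)}\bigl(-\lceil a(b+c)/e\rceil B\bigr)\,u_i^bx_i^c
\]
glue to an algebra $\cA$. Let $\cA_{<e}$ be its part of degree $b+c<e$, and put $V=\Spec_X\cA$.

Over $X\setminus B$, the fourfold $V$ is an $\mathbb{A}^2$-bundle. Near a point of $B$, choose \'etale coordinates $s,\sigma$ on $X$ with $B=\{\sigma=0\}$, and put
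\[
w=\sigma^{1/e},\qquad \bar u=w^au_i,\qquad \bar x=w^ax_i .
\]
Then $\cA$ is spanned over $\cO_X$ by the monomials in $w,\bar u,\bar x$ whose total degree is divisible by $e$. Hence $V$ is smooth outside the curve $V_0=\{w=\bar u=\bar x=0\}$. Where $\bar u\ne0$, it has the \'etale coordinates
\begin{equation}\label{eq:coords}
s,\quad w/\bar u,\quad \bar x/\bar u,\quad \bar u^e,
\end{equation}
and $\sigma=\bar u^e(w/\bar u)^e$. The situation where $\bar x\neq0$ is symmetric. So on $V\setminus V_0$ the pull-back of $B$ is $e$ times an effective Cartier divisor.

There are sections $\theta_i$ of $\cL^{-q/r}(aB)$ on $U_i\subset X$ with
\[
\theta_1=\theta_2+\beta^{q/r},\qquad \theta_i|_{N\Gamma}=\tau_i^{q/r}.
\]
Indeed, the local solutions of these conditions form a torsor under $\cL^{-q/r}(aB-N\Gamma)$, which is trivial by Lemma~\ref{lem:approx}. Define $X'\subset V$ by
\begin{equation}\label{eq:root}
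u_i^e-\theta_i=P,\qquad x_i^e-u_i=Q,
\end{equation}
where $P$ and $Q$ are general global sections of
\[
\cA_{<e}\otimes\cL^{-je^2}(aB-N\Gamma)\quad\text{and}\quad\cA_{<e}\otimes\cL^{-je}(aB-N\Gamma).
\]
These two bundles are filtered by line bundles $\cL^k(a'B-N\Gamma)$, where $k\ge-q/r$ lies in a finite set independent of $a$, and $a'\ge\lfloor a/e\rfloor$. By Lemma~\ref{lem:approx}, the coefficients of $P$ and $Q$ have arbitrary, independent $1$-jets at each point outside $\Gamma$.

The equations \eqref{eq:root} have leading forms $u_i^e,x_i^e$. Near $B$ we multiply them by $\sigma^a$, and the leading forms become $\bar u^e,\bar x^e$. Thus $X'$ is finite over $X$. We check that it is a smooth surface.
\begin{itemize}
\item Passing through a given point of the curve $V_0$ imposes two independent conditions on $(P,Q)$. So $X'\cap V_0=\emptyset$, and $X'$ has pure dimension two.
\item Over $X\setminus(B\cup\Gamma)$, Bertini's theorem applies, since the monomials $1,u_i,x_i$ occur in $\cA_{<e}$.
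\item Consider a point over $B$ with $\bar u\ne0$, and use the coordinates \eqref{eq:coords}. The first equation has derivative $1$ with respect to $\bar u^e$. Using the monomials $1$ and $w\bar u^{e-1}$, we can prescribe the values of both equations and their derivatives with respect to $s$ and $w/\bar u$. Being singular at this point therefore has codimension at least $2+2$. The case $\bar x\ne0$ is symmetric. As these points form a threefold, $X'$ is smooth over $B$.
\item Over $N\Gamma$ the equations read $u_i^e=\tau_i^{q/r}$ and $x_i^e=u_i$. By \eqref{eq:frob} they define $N\Gamma\times_{C_r}C_{re^2}$. The Cartier divisor $\psi^*\Gamma$ is thus smooth, and so is $X'$ along it.
\end{itemize}
Every component of $X'$ surjects onto $X$, so it meets the irreducible curve $\psi^{-1}(\Gamma)$. Hence $X'$ is connected.
\end{proof}

Applying the proposition to $X_0$, with $B=\Sigma$ and $e=d$, gives a surface $X_1$ of type $(d^2,\cN^\nu)$ on which
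\begin{equation}\label{eq:B1}
\Sigma=dB_1
\end{equation}
for an effective Cartier divisor $B_1$.

\subsection{A spectral cover}
On $N\Gamma\subset X_1$, the expression $\zeta_1y^{l/\nu}$ is a nilpotent function over $U_{12}$, by \eqref{eq:N}. Let $\cP$ be the line bundle on $N\Gamma$ whose sections are the pairs $(s_1,s_2)$ with $s_1=(1+\zeta_1y^{l/\nu})s_2$. The purpose of the next cover is to make $\cP$ extend to the whole surface.

\begin{prop}\label{prop:spectral}
There is a finite cover $\psi\colon X_2\to X_1$ of degree $\nu$ such that $X_2$ has type $(d^2,\cN)$, with a variable $\eta$ satisfying $\eta^\nu=y$. Moreover, $\psi^*\Gamma=\nu\Gamma$, and the pull-back of $\cP$ extends to a line bundle on $X_2$.
\end{prop}

\begin{proof}
Put $Z=N\Gamma\subset X_1$, and let $Z'\to Z$ be the cover $\eta^\nu=y$, where $\eta$ has values in $\cN^{-1}$. The direct image of $\cP|_{Z'}$ is
\[
\cV=\cP\otimes(\cO\oplus\cN\oplus\dots\oplus\cN^{\nu-1}).
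\]
The bundle $\cP^\nu$ has transition function $1+\zeta_1^\nu y^l$. For $i\ge l$, the degree of $\cN^{\nu i}$ on $\Gamma$ is at least $d^2\nu l=pql>2g-2$, so $H^1(\Gamma,\cN^{\nu i})=0$. The transition function can therefore be trivialized one power of $y$ at a time. Hence $\det\cV\simeq\cN^{\nu(\nu-1)/2}$, and $\cV$ extends to $X_1$ by Lemma~\ref{lem:extend}(2).

Multiplication by $\eta$ is a section of $\mathcal{E}nd(\cV)\otimes\cN^{-1}$ on $Z$. On $\Gamma$, this bundle is a sum of powers $\cN^k$ with $k\ge-\nu$, so Lemma~\ref{lem:approx} applies with $j=N$. For $a\gg0$ we can thus lift the section to
\[
\phi\in H^0\bigl(X_1,\mathcal{E}nd(\cV)\otimes\cN^{-1}(a\Sigma)\bigr),
\]
and the lifts realize all $1$-jets outside $\Gamma$. Take $\phi$ general. In the total space of $\cN^{-1}(a\Sigma)$, with tautological section $\eta$, put
\[
X_2=\{\det(\eta-\phi)=0\}.
\]
This is finite and flat of degree $\nu$ over $X_1$. Over $Z$ it equals $Z'$, and there the cokernel of $\eta-\phi\colon\cV\otimes\cN(-a\Sigma)\to\cV$ is $\cP|_{Z'}$. Since $Z'$ has embedding dimension two and $N\ge2$, the surface $X_2$ is smooth over $\Gamma$, and $\psi^*\Gamma=\nu\Gamma$.

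Now fix a point of the ambient threefold not lying over $\Gamma$. The condition that $\eta-\phi$ have corank at least two there has codimension four. If the corank is one, the differential of the determinant on the space of matrices is nonzero. A singularity then requires two conditions on the value of $\phi$, namely that $\eta$ be a multiple eigenvalue, and two further conditions on its derivatives along $X_1$. Neither case occurs for general $\phi$. So $X_2$ is smooth, and the cokernel of $\eta-\phi$ is a line bundle on it. Connectedness follows as in Proposition~\ref{prop:root}.
\end{proof}

Let $H$ be a divisor on $X_2$ with $\cO(H)\simeq\cN(\Gamma)$. By \eqref{eq:sections},
\begin{equation}\label{eq:H}
\nu H\sim\Sigma .
\end{equation}
The ideal of $\Gamma$ in $N\Gamma$ is isomorphic to $\cN|_{(N-1)\Gamma}$, so $\cO(H)$ is trivial on $(N-1)\Gamma$. By Lemma~\ref{lem:approx} and Bertini's theorem, for some $a_0>0$ a trivializing section lifts to a section of $\cO(H+a_0\Sigma)$ whose divisor $B$ is smooth. This curve is disjoint from $\Gamma$.

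Apply Proposition~\ref{prop:root} to $X_2$ and $B$, with $e=\mu$. We obtain a surface $X_3$ of type $(q/p,\cN)$, with variable $\eta$, on which
\begin{equation}\label{eq:B2}
H+a_0\Sigma\sim\mu B_2
\end{equation}
for a Cartier divisor $B_2$. Put $v=\eta^l$. By Proposition~\ref{prop:spectral}, $X_3$ carries a line bundle $\cP$ whose restriction to $N\Gamma$ has transition function $1+v\zeta_1$.

\subsection{A twisted Frobenius cover}
The last cover restricts to $C_q\to C'$ over $\Gamma$, but at order $l$ its gluing is twisted by $\xi$. Over $Z=N\Gamma\subset X_3$, consider the affine line bundle $\mathbb{A}_Z$ with coordinates $z_i$ on $U_i$, taking values in $\cL^{-1}$ and glued by
\begin{equation}\label{eq:twist}
z_1=z_2+\beta+v(\zeta_0+\zeta_1z_2).
\end{equation}
It is a torsor under $\cL^{-1}\otimes\cP$.

\begin{lem}\label{lem:formal}
There is a closed subscheme $S_Z\subset\mathbb{A}_Z$ defined over each $U_i$ by a monic polynomial $F_i(z_i)$ of degree $p$, with $F_i\equiv z_i^p-\tau_i^p\pmod v$.
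\end{lem}

\begin{proof}
We treat $v$ as a formal variable with values in $\cL^{-1}\otimes\cD$, and seek polynomials with coefficients in $\cO_{C'}[[v]]$ such that
\[
R:=F_1-(1+v\zeta_1)^pF_2
\]
vanishes. For any monic $F_1,F_2$, the polynomial $R$ has degree less than $p$ in $z_2$. Substituting $z_i=\tau_i$ identifies polynomials of degree less than $p$ over $\cO_{C'}$ with sections of $\cO_{C_q}$. By \eqref{eq:tau} and \eqref{eq:twist}, the two identifications agree modulo $v$.

Suppose that $R\equiv v^j\varepsilon\pmod{v^{j+1}}$. Then $\varepsilon$ is a section of $\cL^{j-p}\otimes\cD^{-j}$ on $U_{12}\subset C_q$. If it is a coboundary $\varphi_1-\varphi_2$, then replacing $F_i$ by $F_i-v^j\varphi_i(z_i)$ makes $R$ divisible by $v^{j+1}$.

Start with $F_i=z_i^p-\tau_i^p$. Then $R=v^p(\zeta_0+\zeta_1\tau_2)^p$, so the first obstruction is $\xi^p$. By Proposition~\ref{prop:data}(ii), it vanishes, and so do all later obstructions. Finitely many corrections give $R=0$ over $Z$.
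\end{proof}

By Lemma~\ref{lem:extend}(1), for $a\gg0$ the torsor $\mathbb{A}_Z$ extends to a torsor $\mathbb{A}\to X_3$ under $(\cL^{-1}\otimes\cP)(a\Sigma)$. Monic polynomials of degree $p$ on $\mathbb{A}$ form a torsor under a vector bundle $\cG$, which is filtered with quotients
\[
(\cL^{-1}\otimes\cP)^i(ia\Sigma),\qquad 1\le i\le p.
\]
Those which restrict to $(F_1,F_2)$ on $Z$ form a torsor under $\cG(-N\Gamma)$. The quotients above have degree at least $2-2g$ on $\Gamma$. By Lemma~\ref{lem:approx}, for $a\gg0$ this last torsor has global sections, and they realize all $1$-jets of the coefficients outside $\Gamma$.

Let $S\subset\mathbb{A}$ be defined by a general such section. It is finite and flat of degree $p$ over $X_3$, and it equals $S_Z$ over $Z$. Away from $\Gamma$ it is smooth by Bertini's theorem, since the constant and linear coefficients are free. The preimage of $\Gamma$ is the Cartier divisor given by $z_i^p=\tau_i^p$, that is, the smooth curve $C_q$, on which $z_i=\tau_i$. Thus $S$ is a smooth projective surface, and it is connected as before.

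\section{The adjoint linear system on $S$}\label{sec:adjoint}
We now work on $f\colon S\to C$, where $\Gamma\simeq C_q$. The divisors $\Sigma,H,B_1,B_2$ are pulled back to $S$. We still have $\cO_S(H)\simeq\cN(\Gamma)$, and both $\Sigma$ and $B_1$ are disjoint from $\Gamma$.

\subsection{A criterion for a fixed curve}
\begin{lem}\label{lem:criterion}
Let $L$ be a divisor on $S$. If the restriction
\[
H^1(S,\cO_S(\Gamma-L))\to H^1(\Gamma,\cO_\Gamma(\Gamma-L))
\]
is surjective, then every section of $\cO_S(K_S+L)$ vanishes on $\Gamma$.
\end{lem}

\begin{proof}
The hypothesis says that $H^2(S,\cO_S(-L))\to H^2(S,\cO_S(\Gamma-L))$ is injective. Dually, $H^0(S,\cO_S(K_S+L-\Gamma))\to H^0(S,\cO_S(K_S+L))$ is surjective.
\end{proof}

\subsection{The ample divisor}
\begin{prop}\label{prop:ample}
There is an ample Cartier divisor $A$ on $S$ with
\[
\cO_S(\Gamma-mA)\simeq f^*\cM^{-1}\bigl((\mu-m)B_1\bigr).
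\]
\end{prop}

\begin{proof}
Recall that $d=\mu\nu$. By \eqref{eq:B1} and \eqref{eq:H}, the class of $H-\mu B_1$ is killed by $\nu$. By \eqref{eq:B2},
\[
H-\mu B_1\sim\mu T_0,\qquad T_0=B_2-(a_0\nu+1)B_1 .
\]
So the order of $T_0$ in $\Pic(S)$ is a power of $p$. The $p$-part of $m$ divides $\mu$, and the prime-to-$p$ part of $m$ acts invertibly on the group generated by $T_0$. Hence some multiple $T$ of $T_0$ satisfies $mT\sim H-\mu B_1$.

Since $\deg(\cM\otimes\cN^{-1})=m$, there is a divisor $G$ of degree one on $C$ with $\cO_C(mG)\simeq\cM\otimes\cN^{-1}$. Put
\[
A=B_1+T+f^*G .
\]
The stated isomorphism follows from $\cO_S(H)\simeq\cN(\Gamma)$. Numerically, $dA$ is the pull-back from $X_0$ of the sum of $\Sigma$ and $d$ fibres, which is ample. As $S\to X_0$ is finite, $A$ is ample.
\end{proof}

\subsection{Extending cohomology classes from $\Gamma$}
\begin{prop}\label{prop:surj}
The restriction $H^1(S,\cM^{-1})\to H^1(\Gamma,\cM^{-1})$ is surjective.
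\end{prop}

\begin{proof}
The image contains the classes coming from $H^1(C,\cM^{-1})$. By Proposition~\ref{prop:data}(i), it remains to show that it contains $H^0(C,\cK)\cdot\xi$. For this it suffices to extend $\xi$ to a class in $H^1(S,\cD^{-1})$.

By \eqref{eq:N}, multiplication by $v=\eta^l$ identifies $\cD^{-1}|_\Gamma$ with $\cL^{-1}(-l\Gamma)|_\Gamma$. We therefore have an exact sequence
\[
0\to\cL^{-1}(-l\Gamma)\to\cL^{-1}\oplus\cD^{-1}|_\Gamma\to\cL^{-1}|_{(l+1)\Gamma}\to0,
\]
whose last map sends $(s,s')$ to $s-vs'$. Since $l<N$, equation \eqref{eq:twist} holds on $(l+1)\Gamma$. There it reads
\[
-\beta-v(\zeta_0+\zeta_1\tau_2)=z_2-z_1 ,
\]
and the right side is a coboundary. Hence the pair
\[
(-f^*[\beta],\,\xi)\in H^1(S,\cL^{-1})\oplus H^1(\Gamma,\cD^{-1})
\]
comes from a class $\tilde\xi\in H^1(S,\cL^{-1}(-l\Gamma))$, which restricts to $\xi$ on $\Gamma$.

Finally, by \eqref{eq:N} and \eqref{eq:H},
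\[
\cL^{-1}(-l\Gamma)\simeq\cD^{-1}(-lH)\simeq\cD^{-1}\bigl(-(l/\nu)\Sigma\bigr)\subset\cD^{-1},
\]
and this inclusion is an isomorphism near $\Gamma$. The image of $\tilde\xi$ in $H^1(S,\cD^{-1})$ thus restricts to a nonzero scalar multiple of $\xi$.
\end{proof}

\subsection{Conclusion}\label{sec:conclusion}
We first recall why $|K_X+mA|\neq\emptyset$ for every smooth projective surface $X$ over $\sk$, every ample $A$ and every $m\ge3$. If $X$ is not of general type, the system is free by \cite[Corollary~8]{SB91} and \cite{Ch21}. If $X$ is of general type, then $\chi(\cO_X)>0$ by Gu--Sun--Zhou \cite{GSZ}. Since $H^2(X,\cO_X(K_X+mA))=0$, Riemann--Roch gives
\[
h^0(K_X+mA)\ge\chi(\cO_X)+\tfrac12\,mA\cdot(K_X+mA)>0 .
\]

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The theorem for $3m$ implies the theorem for $m$, on replacing $A$ by $3A$. So we may assume $m\ge3$. Take $S$, $\Gamma$ and $A$ as above; then $|K_S+mA|$ is nonempty.

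The divisor $(\mu-m)B_1$ is effective and disjoint from $\Gamma$. Proposition~\ref{prop:ample} therefore gives a map $f^*\cM^{-1}\to\cO_S(\Gamma-mA)$ which is an isomorphism near $\Gamma$. By Proposition~\ref{prop:surj}, the hypothesis of Lemma~\ref{lem:criterion} holds for $L=mA$. Hence every member of $|K_S+mA|$ contains $\Gamma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-main}]
Let $Y$ be an abelian variety of dimension $n-2$ with an ample divisor $A_Y$. Polarize $S\times Y$ by the sum of the pull-backs of $A$ and $A_Y$. By the K\"unneth formula, the $m$-th adjoint system is nonempty and all its members contain $\Gamma\times Y$.
\end{proof}

\end{document}
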